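\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\jY}{\langle Y\rangle}

\title{A One-Multiplier Proof of the Steady Prandtl Expansion\\ over a Rotating Disk}
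\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Iyer's theorem on the Prandtl expansion of steady Navier-Stokes flows in a sector outside a rotating disk, with the same boundary conditions and the same remainder norm. One divergence-free multiplier replaces the energy, positivity and pressure estimates, and it also yields the solution of the linearized problem. The first-order profiles come from a finite sine series and a scalar parabolic equation. The argument reaches the endpoint exponent $\gamma=\frac14$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=(0,\theta_0)\times(R_0,\infty)$ be a sector in polar coordinates $(\omega,r)$. The angular and radial velocities $U,V$ and the pressure $P$ of a steady flow with viscosity $\e$ satisfy
\begin{equation}\label{NS}
\begin{aligned}
&\frac{UU_\omega}{r}+VU_r+\frac{UV}{r}+\frac{P_\omega}{r}
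=\e\Big(U_{rr}+\frac{U_r}{r}+\frac{U_{\omega\omega}-U+2V_\omega}{r^2}\Big),\\
&\frac{UV_\omega}{r}+VV_r-\frac{U^2}{r}+P_r
=\e\Big(V_{rr}+\frac{V_r}{r}+\frac{V_{\omega\omega}-V-2U_\omega}{r^2}\Big),\\
&U_\omega+(rV)_r=0 .
\end{aligned}
\end{equation}
The disk rotates, so that $(U,V)=(u_b,0)$ on $\{r=R_0\}$ with $u_b>0$. A circular Euler flow $(u_e^0(r),0)$ will in general have a different speed $u_e:=u_e^0(R_0)$ at the wall. Prandtl's theory predicts that the two speeds are joined across a layer of width $\sqrt\e$.

Guo and Nguyen \cite{GN} proved this prediction over a short moving plate, and Iyer \cite{I} proved it in the present geometry. Later work treats non-shear outer flows \cite{I2}, walls at rest \cite{GI,GM,GZ}, flows in a full disk or its exterior \cite{FGLT,PZ}, and axisymmetric flows \cite{GLMZ}. We know of no second proof of the theorem of \cite{I}. The original proof couples an energy estimate, a positivity estimate and a pressure estimate. It then needs a separate existence theory on truncated domains and $H^{3/2}$ regularity at the corners. The shortest related stability argument that we know is that of Gao and Zhang \cite{GZ}, for a flat wall with Dirichlet outflow data. It uses two multipliers and second-order profiles. It controls the streamwise derivative of the remainder only with a factor $\sqrt\e$, while the norm of \cite{I} has no such factor. Our purpose is to prove the theorem of \cite{I} with a single multiplier and a much shorter construction of the profiles.

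\subsection{Boundary Layer Expansion}

Put $R=R_0+(r-R_0)/\sqrt\e$. As in \cite{I}, we look for a solution of the form
\begin{equation}\label{exp}
\begin{aligned}
U&=u_e^0+u_p^0+\sqrt\e\,(u_e^1+u_p^1)+\e^{\gamma+\frac12}u^\e,\\
V/\sqrt\e&=v_p^0+v_e^1+\sqrt\e\,v_p^1+\e^{\gamma+\frac12}v^\e,\\
P&=P_e^0+\sqrt\e\,(P_e^1+P_p^1)+\e P_p^2+\e^{\gamma+\frac12}P^\e,
\end{aligned}
\end{equation}
where $r\partial_rP_e^0=(u_e^0)^2$. The Euler profiles (subscript $e$) are functions of $(\omega,r)$. The Prandtl profiles (subscript $p$) and the remainders are functions of $(\omega,R)$. We write $\bU_a=(U_a,V_a)$ and $P_a$ for the velocity and pressure obtained by deleting the remainders.

\subsection{Boundary Data}

The profiles are subject to
\begin{equation}\label{bcprof}
\begin{aligned}
&u_e+u_p^0=u_b,\quad u_e^1+u_p^1=0,\quad v_p^0+v_e^1=0,\quad v_p^1=0&&\text{on }\{r=R_0\},\\
&u_p^0=\bar u_0(R),\quad u_p^1=\bar u_1(R),\quad u_e^1=u_b^1(r),\quad v_e^1=V_{b0}(r)&&\text{on }\{\omega=0\},\\
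&v_e^1=V_{b1}(r)&&\text{on }\{\omega=\theta_0\},
\end{aligned}
\end{equation}
and all velocity profiles other than $u_e^0$ tend to zero at infinity. The remainders are subject to
\begin{equation}\label{bcrem}
\begin{aligned}
&u^\e=v^\e=0&&\text{on }\{r=R_0\}\cup\{\omega=0\},\\
&\e v^\e_\omega+ru^\e_R=0,\quad rP^\e=2\e u^\e_\omega&&\text{on }\{\omega=\theta_0\}.
\end{aligned}
\end{equation}
The data are smooth and satisfy the following assumptions.
\begin{itemize}
\item[(A1)] The numbers $u_b$, $\inf u_e^0$ and $\inf(u_e+\bar u_0)$ are positive. The functions $\partial_ru_e^0$, $\bar u_0$, $\bar u_1$, $u_b^1$, $V_{b0}$, $V_{b1}$ and their derivatives decay exponentially, with bounds independent of $\theta_0$.
\item[(A2)] $V_{b0}(R_0)=-v_p^0(0,R_0)$ and $V_{b1}(R_0)=-v_p^0(\theta_0,R_0)$.
\item[(A3)] The Prandtl data are compatible at the corner $(0,R_0)$. For $\bar u_0$, this means that $\bar u_0(R_0)=u_b-u_e$ and that the values $\partial_\omega^ku_p^0(0,R_0)$, $k\ge1$, computed from the Prandtl equation, vanish. For $\bar u_1$ we need only the conditions of order zero and one. They prescribe $\bar u_1(R_0)$ and $\bar u_1''(R_0)$, and are written out in \eqref{compat}.
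\end{itemize}

\subsection{Main Result}

\begin{definition}[\cite{I}]
Let $q>1$, $p=q/(q-1)$, $\frac12\le\delta<1$ and $0\le\alpha\le q\delta/2$. With integrals taken against $d\omega\,dR$, set
\begin{align*}
\|u,v\|_Z^2={}&\iint\big(u^2+u_\omega^2+ru_R^2+\e v_\omega^2+|\partial_R(rv)|^2\big)r^\delta
+\e^\gamma\Big(\iint |u_R|^{2q}r^{q+\alpha}\Big)^{\frac1q}\\
&+\e^\gamma\Big(\iint |v_R|^{2q}r^{q+\alpha}\Big)^{\frac1q}
+\e^\gamma\Big(\iint |u_\omega|^{2q}\Big)^{\frac1q}
+\e^{\gamma+1}\Big(\iint |v_\omega|^{2q}r^{-\frac q{2p}}\Big)^{\frac1q}.
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Assume (A1)--(A3). There is $\theta_*>0$, depending only on the data, such that for every $\theta_0\le\theta_*$ there is $q_0>1$ with the following property. Let $0<\gamma\le\frac14$, $\frac12\le\delta<1$, $1<q\le q_0$ and $0\le\alpha\le q\delta/2$. For all sufficiently small $\e$, the system \eqref{NS} has a solution of the form \eqref{exp} satisfying \eqref{bcprof} and \eqref{bcrem}. Its profiles are those of Section~\ref{sec:approx}, and
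\[
\|u^\e,v^\e\|_Z\le C_0
\]
with $C_0$ independent of $\e$.
\end{theorem}

\begin{corollary}\label{cor}
Uniformly on $\Omega$, this solution satisfies
\[
|U-u_e^0-u_p^0|\le C\e^{1/2},\qquad |V-\sqrt\e\,(v_p^0+v_e^1)|\le C\e^{7/8}.
\]
\end{corollary}

\begin{remark}[Comparison with {\cite[Theorem 1.3]{I}}]
That theorem has $\gamma<\frac14$, with $q$ and $\delta$ close to $1$. It also assumes $|V_{b0}-V_{b1}|\lesssim\theta_0$, in place of which we use only the uniform bounds in (A1). The signs in (A2) are those dictated by \eqref{bcprof}. Assumption (A3) is implicit in \cite{I}: the bounds asserted there for the profiles make every $\partial_\omega^ku_p^0$, as well as $u_p^1$ and $\partial_\omega u_p^1$, continuous up to the corner, which requires compatible data.

Our leading profiles are those of \cite{I}. In both papers the first-order profiles solve the linearized Euler and Prandtl equations up to an $\e$-dependent regularization. We use a different regularization. The stability results, Theorems~\ref{linear} and~\ref{nonlinear}, do not depend on this choice.
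\end{remark}

\subsubsection*{Coordinates and Function Spaces}

Replacing $(r,\e)$ by $(r/R_0,\e/R_0)$ preserves the problem and rescales the profiles and the norm by constants. We therefore take $R_0=1$, and write
\[
x=\omega,\quad L=\theta_0,\quad \eta=\sqrt\e,\quad Y=\frac{r-1}\eta,\quad y=\log r,\quad \nu=\frac\e r,\quad \mu=\frac{1+\delta}2 .
\]
We assume $\eta\le L\le\frac14$ throughout, and regard Prandtl profiles and their data as functions of $Y$. The sector becomes the half-strip $\Sigma=\{0<x<L,\ y>0\}$, with Dirichlet boundary $\Gamma=\{x=0\}\cup\{y=0\}$. From now on $\nabla=(\partial_x,\partial_y)$, double integrals are against $dx\,dy$, $\|\cdot\|_t$ is the norm of $L^t(\Sigma,dx\,dy)$, and $\|\cdot\|=\|\cdot\|_2$. Constants never depend on $\e$. Unless we say otherwise, they may depend on the data, $L$ and $\delta$.

A vector field is the pair of its angular and radial components, and derivatives act componentwise. The field $\bw=(a,b)$ is divergence-free when $a_x+b_y+b=0$. After multiplication by $r$, the momentum equations read
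\[
\cN(\bU,P):=\cC(\bU,\bU)+\nabla P-\nu\cD\bU=0,
\]
where, for $\bU=(U,V)$,
\begin{align*}
\cC(\bU,\bw)&=(Ua_x+Va_y+Ub,\ \ Ub_x+Vb_y-Ua),\\
\cD\bw&=(a_{xx}+a_{yy}-a+2b_x,\ \ b_{xx}+b_{yy}-b-2a_x).
\end{align*}
Put $\cL\bw=\cC(\bU_a,\bw)+\cC(\bw,\bU_a)$. The unscaled remainders $\bw=\e^{\gamma+1/2}(u^\e,\eta v^\e)$ and $\Pi=\e^{\gamma+1/2}P^\e$ must solve
\begin{equation}\label{lin}
\begin{gathered}
\cL\bw+\nabla\Pi-\nu\cD\bw=\bF,\qquad a_x+b_y+b=0,\\
\bw=0\ \text{ on }\Gamma,\qquad a_y+b_x=0\ \text{ and }\ \Pi=2\nu a_x\ \text{ on }\{x=L\},
\end{gathered}
\end{equation}
with
\begin{equation}\label{force}
\bF=-\cN(\bU_a,P_a)-\cC(\bw,\bw).
\end{equation}

For divergence-free $\bw$ we have
\[
\cD\bw=\big(2a_{xx}+(a_y+b_x)_y-a+3b_x,\ \ (a_y+b_x)_x+2b_{yy}+3b_y+b\big).
\]
Let $S\bw=(\sqrt2a_x,\sqrt2b_y,a_y+b_x)$. The outflow conditions in \eqref{lin} are then the natural boundary conditions for
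\begin{equation}\label{weak}
\cB(\bw,\bp):=\iint r\,\cL\bw\cdot\bp+\e\iint\big[S\bw\cdot S\bp+(a-3b_x)\varphi_1-(b+3b_y)\varphi_2\big]=\iint r\,\bF\cdot\bp .
\end{equation}
A \emph{test field} is a divergence-free $\bp\in H^1(\Sigma)$ with bounded support that vanishes on $\Gamma$. We say that $\bw$ solves \eqref{lin} if it is divergence-free, vanishes on $\Gamma$, and satisfies \eqref{weak} for all test fields. The pressure is recovered as usual. On $\Sigma\cap\{y<n\}$, the divergence maps the $H^1$ fields vanishing on $\Gamma\cup\{y=n\}$ onto $L^2$; see \cite[Section 2]{OKB}. Hence there is a unique $\Pi\in L^2_{\rm loc}(\overline\Sigma)$ for which \eqref{lin}, outflow conditions included, holds weakly.

\begin{definition}
Let $s=s(L)>2$ be the exponent of Lemma~\ref{stokes}. We denote by $X$ the Banach space of divergence-free fields $\bw\in H^1_{\rm loc}(\overline\Sigma)$ that vanish on $\Gamma$ and have finite norm
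\[
\|\bw\|_X=\|r^\mu\bw_x\|+\|r^\mu\sqrt\nu\,\bw_y\|+\|r^\mu\nu\nabla\bw\|_s .
\]
\end{definition}

\subsubsection*{Outline of Proof}

\paragraph{Step I: The profiles.} Put $U_s=u_e^0+u_p^0$ and $\bU'=\bU_a-(U_s,0)$. The stability argument uses only the bounds
\begin{equation}\label{H}
\begin{gathered}
U_s\ge M^{-1},\qquad |\partial_x^j\partial_y^iU_s|\le M(y+\eta)^{-i}\quad(i+j\le3),\\
|V_a|\le M\sqrt\nu,\qquad |\bU'|+|\bU'_x|+y|\bU'_y|\le L .
\end{gathered}
\end{equation}

\begin{theorem}\label{approx}
Assume (A1)--(A3). There are $L_0>0$ and $M\ge1$, depending only on the data, such that for $L\le L_0$ and small $\e$ there are profiles satisfying \eqref{bcprof} for which $\bU_a$ is divergence-free, \eqref{H} holds, and $\|r^\mu\cN(\bU_a,P_a)\|\le C\e$.
\end{theorem}

\paragraph{Step II: The linearized problem.}

\begin{theorem}\label{linear}
There is $L_1=L_1(M)>0$ with the following property. If $L\le L_1$, \eqref{H} holds and $r^\mu\bF\in L^2$, then \eqref{lin} has a unique solution $\bw\in X$, and $\|\bw\|_X\le C\|r^\mu\bF\|$.
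\end{theorem}

We write the stream function of $\bw$ as $r^{1-\mu}U_sz$, and test with the field whose stream function is
\[
r^\mu\,(1-x/\sqrt L)\,z_x .
\]
The weights are placed on the stream function, so the multiplier is divergence-free and no pressure appears. The convection gives $\|\nabla z_x\|^2$. The leading viscous term is an exact $x$-derivative, which the decreasing factor $1-x/\sqrt L$ turns into a large positive term; this does the work of the energy estimate. Finally, we use the resulting inequality only on test functions, and obtain the solution by duality. Thus we never integrate by parts on a solution with corner singularities.

\paragraph{Step III: The nonlinear problem.}

\begin{theorem}\label{nonlinear}
Suppose that $L\le L_1$, that \eqref{H} holds, and that $\|r^\mu\cN(\bU_a,P_a)\|\le\e^{7/8}$. For small $\e$, the problem \eqref{lin}--\eqref{force} has a unique solution with $\|\bw\|_X\le\e^{3/4}$. It satisfies $\|\bw\|_X\le C\|r^\mu\cN(\bU_a,P_a)\|$.
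\end{theorem}

Several ingredients are borrowed. Our multiplier is a weighted variant of the multiplier $v/u_s$ of \cite{GN}. Quotients by the background flow are central in \cite{GI}, and the quotient of the stream function, together with a linear weight in $x$, is used in \cite{GZ}. The duality argument is Lions' extension of the Lax--Milgram lemma \cite[Chapter III]{Lions}. The unknown $\zeta$ of Section~\ref{sec:P1} is the linearized von Mises unknown. It serves for boundary estimates in \cite{I}, and related variables are used in \cite{IM}. Regularizing the Euler layer and cutting off the last Prandtl layer are ideas of \cite{GN}. Interpolating a uniform $L^2$ bound with a lossy higher bound is an idea of \cite{I}.

No result of \cite{I} is used. Besides textbook facts, we quote two results, neither of which involves $\e$: the solvability of the Prandtl equation (Lemma~\ref{P0}), and $W^{1,s}$ solvability of the Stokes system on a fixed rectangle (Lemma~\ref{stokes}).

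\section{Function Spaces and Embeddings}

\begin{lemma}\label{embed}
Define $q_0>1$ by $\frac1{2q_0}=\frac7{16}+\frac1{8s}$. For $\bw=(a,b)$ and $\tilde\bw$ in $X$,
\begin{gather}
\|a\|_\infty\le C\e^{-3/8}\|\bw\|_X,\qquad\|r^{1/2}b\|_\infty\le C\e^{-1/8}\|\bw\|_X,\label{sup}\\
\|r^\mu\cC(\bw,\tilde\bw)\|\le C\e^{-5/8}\|\bw\|_X\|\tilde\bw\|_X.\label{bil}
\end{gather}
If $\bw=\e^{\gamma+1/2}(u,\eta v)$ with $\gamma\le\frac14$, and if $q\le q_0$, then
\begin{equation}\label{XZ}
\|u,v\|_Z\le C\e^{-1}\|\bw\|_X .
\end{equation}
\end{lemma}

\begin{proof}
Let $W=|\bw|+|\bw_x|+|b_y|+\sqrt\nu|a_y|$. Poincar\'e's inequality in $x$ and the relation $b_y=-a_x-b$ give $\|r^\mu W\|+\|\nu r^\mu W\|_s\le C\|\bw\|_X$. If $2\le t\le2q_0$, then $\frac1t=\frac{1-\sigma}2+\frac\sigma s$ with $0\le\sigma\le\frac18$. By H\"older's inequality, $\|\nu^\sigma r^\mu W\|_t\le C\|\bw\|_X$. Since $\nu\le1$ and $\mu-\frac18\ge\frac12+\frac\delta4$, we get
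\begin{equation}\label{interp}
\|r^{\frac12+\frac\delta4}W\|_t\le C\e^{-1/8}\|\bw\|_X,\qquad 2\le t\le 2q_0 .
\end{equation}
Apply the embedding $W^{1,2q_0}(\Sigma)\subset L^\infty$ to $r^{1/2}b$, and to $a$ in the variables $(x,y/\eta)$. The change of variables costs $\eta^{-1/(2q_0)}\le\e^{-1/4}$, and $\eta|a_y|\le r^{1/2}W$. This proves \eqref{sup}. Estimate \eqref{bil} follows because
\[
|\cC(\bw,\tilde\bw)|\le|a|\,(|\tilde\bw|+|\tilde\bw_x|)+\eta^{-1}|r^{1/2}b|\,\sqrt\nu\,|\tilde\bw_y| .
\]

Up to the common factor $\e^{-\gamma-1/2}$, the quantities $u$, $u_\omega$, $\partial_R(rv)$, $\eta v_\omega$, $r^{1/2}u_R$, $rv_R$ equal $a$, $a_x$, $-a_x$, $b_x$, $\sqrt\nu a_y$, $b_y$. Also $dR=\eta^{-1}r\,dy$. Hence
\[
\|u,v\|_Z\le C\e^{-\gamma-\frac34}\big(\|r^\mu W\|+\e^{\frac\gamma2}\|r^{\frac{1+\alpha}{2q}}W\|_{2q}\big)
\le C\big(\e^{-\gamma-\frac34}+\e^{-\frac\gamma2-\frac78}\big)\|\bw\|_X,
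\]
by \eqref{interp} and $\frac{1+\alpha}{2q}\le\frac12+\frac\delta4$. This gives \eqref{XZ}.
\end{proof}

\section{Construction of the Approximate Solution}\label{sec:approx}

In this section we prove Theorem~\ref{approx}. Write $E=u_e^0$ and $E_1=\partial_rE(1)$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a function of $(x,Y)$, the notation $f=O_2(A)$ means that $\|\jY^nf\|_{L^2(dx\,dY)}\le C_nA$ for every $n$. This property is preserved by $f\mapsto\int_Y^\infty f$.

\subsection{Prandtl-0 Layer}

With $\hu=u_e+u_0$ and $\hv=-\int_0^Yu_{0x}$, the Prandtl problem is
\begin{equation}\label{prandtl}
\hu\hu_x+\hv\hu_Y=\hu_{YY},\qquad \hu(x,0)=u_b,\qquad u_0(0,Y)=\bar u_0(Y).
\end{equation}

\begin{lemma}[{\cite{OS}; \cite[Lemma 2.1 and Corollary 2.2]{GN}}]\label{P0}
Let $\bar u_0$ be as in (A1) and (A3). For some $L_0>0$, problem \eqref{prandtl} has a smooth solution on $[0,L_0]\times[0,\infty)$ with $\inf\hu>0$. The function $u_0$ and each of its derivatives are $O(\jY^{-n})$ for every $n$.
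\end{lemma}

This is classical: in the von Mises variable $\xi=\int_0^Y\hu$, the equation is the uniformly parabolic equation $\hu_x=(\hu\hu_\xi)_\xi$. We set
\[
\psi_0=-\int_Y^\infty u_0,\qquad u_p^0=u_0,\qquad v_p^0=-\frac{\psi_{0x}}r,\qquad P_p^1=-\int_Y^\infty(2u_e+u_0)u_0,
\]
and $h(x)=\psi_{0x}(x,0)$, so that $\hv=h-\psi_{0x}$.

\subsection{Euler-1 Layer}

\begin{lemma}\label{E1}
If $L_0$ is small and $L\le L_0$, there is a divergence-free field $(u_e^1,v_e^1)$ with the side data \eqref{bcprof} and with $v_e^1=h$ on the wall, and there is a pressure $P_e^1$, such that
\begin{equation}\label{euler}
Eu^1_{ex}+(E+E_y)v_e^1+P^1_{ex}=0,\qquad |Ev^1_{ex}-2Eu_e^1+P^1_{ey}|\le C\eta/r .
\end{equation}
The function $\phi=rv_e^1$ is bounded independently of $L$ and $\e$. With $g=u_e^1|_{r=1}$,
\begin{equation}\label{eulerbd}
r|\nabla^j(u_e^1,v_e^1)|\le\begin{cases}C,&j\le1,\\ C\eta^{-1/2},&j=2,\end{cases}
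\qquad \|g\|_{H^2}+\eta\|g\|_{H^3}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Given $\phi$, define $v=\phi/r$, $u=u_b^1-r^{-1}\int_0^x\phi_y$, and
\[
P=\int_y^\infty E(v_x-2u)\big|_{x=0}\,dy'-\int_0^x\big(Eu_x+(E+E_y)v\big)\,dx' .
\]
Then $(u,v)$ is divergence-free and the first equation of \eqref{euler} holds. The radial error $\varrho=Ev_x-2Eu+P_y$ vanishes at $x=0$, and differentiation gives
\begin{equation}\label{rho}
\varrho_x=\frac Er\,(\phi_{xx}+\phi_{yy}-\kappa\phi),\qquad \kappa=\frac{E_{yy}}E-1 .
\end{equation}
The function $\kappa(y)$ and its derivatives are bounded. By (A2), the function
\[
B=\Big(1-\frac xL\Big)rV_{b0}+\frac xL\,rV_{b1}+e^{-y}\Big[h(x)-\Big(1-\frac xL\Big)h(0)-\frac xL\,h(L)\Big]
\]
has the boundary values required of $\phi$. Expand
\[
G:=B_{xx}+B_{yy}-\kappa B=\sum_{n\ge1}G_n(y)\sin\lambda_nx,\qquad\lambda_n=\pi n/L .
\]
The quantities $|\partial_y^jG|+L|\partial_y^jG_x|$ are bounded independently of $L$. One integration by parts therefore gives $|G_n^{(j)}|\le C_j/n$, with $C_j$ independent of $L$.

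Decrease $L_0$ so that $\lambda_1^2\ge2\sup|\kappa|$. Let $\phi_n$ be the bounded solution of
\[
-\phi_n''+(\lambda_n^2+\kappa)\phi_n=G_n,\qquad\phi_n(0)=0 .
\]
The maximum principle gives $|\phi_n|\le2\lambda_n^{-2}\sup|G_n|\le Cn^{-3}$, again uniformly in $L$. The equation, the inequality $\sup|\phi_n'|^2\le4\sup|\phi_n|\sup|\phi_n''|$, and the differentiated equation then give $|\phi_n^{(j)}|\le Cn^{j-3}$ for $j\le3$. We take
\[
\phi=B+\sum_{n\le1/\eta}\phi_n(y)\sin\lambda_nx,\qquad (u_e^1,v_e^1,P_e^1)=(u,v,P).
\]
Integrating \eqref{rho} in $x$, we find $r|\varrho|\le C\sum_{n>1/\eta}n^{-2}\le C\eta$. For $j\le2$, the $n$th term contributes $O(n^{j-3})$ to $r\nabla^j(u,v)$. Summation gives the first bound in \eqref{eulerbd}, since $\log(1/\eta)\le C\eta^{-1/2}$. The second follows from Parseval's identity, because $g'=-\phi_y|_{y=0}$ and $|\phi_n'(0)|\le Cn^{-2}$.
\end{proof}

The values $g(0)=u_b^1(1)$ and $g'(0)=-\partial_r(rV_{b0})(1)$ are determined by the data.

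\subsection{Prandtl-1 Layer}\label{sec:P1}

Put $\ell=E_1Y+g(x)$. Section~\ref{sec:err} will show that the stream function $\psi$ of this layer should satisfy $\cM\psi=f$, where
\begin{align*}
\cM\psi&=\hu\psi_{xY}+\hu_x\psi_Y+\hv\psi_{YY}-\hu_Y\psi_x-\psi_{YYY},\\
f&=Yu_{0YY}+u_{0Y}-\ell u_{0x}-g'(u_0-Yu_{0Y})+(u_e+E_1)\psi_{0x}-\hv u_0-P^1_{px} .
\end{align*}
The boundary conditions are
\begin{equation}\label{bcpsi}
\psi(x,0)=0,\qquad\psi_Y(x,0)=-g(x),\qquad\psi_Y(0,Y)=\bar u_1(Y).
\end{equation}
The conditions on $\bar u_1$ in (A3) say that these data, and the equation, are consistent at the corner:
\begin{equation}\label{compat}
\bar u_1(0)=-g(0),\qquad\bar u_1''(0)=-u_bg'(0)-f(0,0).
\end{equation}
They involve neither $\e$ nor $L$.

\begin{lemma}\label{P1}
There is $\psi=d(x)+\psi_1(x,Y)$ satisfying \eqref{bcpsi} and $\cM\psi-f=O_2(\eta)$, such that $\|d\|_{H^2}+\eta\|d\|_{H^3}\le C$ and
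\begin{equation}\label{psibd}
\partial_x^j\partial_Y^i\psi_1=\begin{cases}O_2(1)&\text{if } j\le1,\ i\le3,\ \text{ or }\ j=2,\ i\le1,\\ O_2(\eta^{-1})&\text{if } j=3,\ i\le1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\hu\psi_Y-\hu_Y\psi=\hu^2(\psi/\hu)_Y$. Then
\[
\zeta_x=\hu\psi_{xY}+\hu_x\psi_Y-\hu_Y\psi_x-\hu_{xY}\psi,\qquad \zeta_Y/\hu=\psi_{YY}-\hu_{YY}\psi/\hu .
\]
Differentiating \eqref{prandtl} gives $\hu\hu_{xY}+\hv\hu_{YY}=\hu_{YYY}$. These three identities yield
\[
\cM\psi=\cP\zeta:=\zeta_x-\Big(\frac{\zeta_Y}{\hu}\Big)_Y+\frac{\hv}{\hu}\,\zeta_Y-\frac{\hu_{YY}}{\hu^2}\,\zeta .
\]
The operator $\cP$ is uniformly parabolic, and its coefficients have bounded derivatives of all orders. The data for $\zeta$ are $-u_bg$ on $\{Y=0\}$ and $\zeta_0=\hu\bar u_1-\hu_Y\int_0^Y\bar u_1$ on $\{x=0\}$.

Regard $\zeta_0$ as independent of $x$, and put $\zeta_1=(f-\cP\zeta_0)|_{x=0}$. Then $\zeta_0(0)=u_b\bar u_1(0)$ and $\zeta_1(0)=f(0,0)+\bar u_1''(0)$. By \eqref{compat}, the function
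\[
\zeta^\sharp=\zeta_0+x\zeta_1-u_b\big(g(x)-g(0)-xg'(0)\big)e^{-Y}
\]
takes the required data. The function $F=f-\cP\zeta^\sharp$ vanishes at $x=0$. It is affine in $g,g'$, with smooth, rapidly decaying coefficients independent of $\e$. So \eqref{eulerbd} gives $F_x=O_2(1)$ and $F_{xx}=O_2(\eta^{-1})$, and Poincar\'e's inequality gives $F\mathbf 1_{\{x<2\eta\}}=O_2(\eta)$. Consequently $\tilde F=(1-\chi(x/\eta))F$ satisfies
\[
\tilde F-F=O_2(\eta),\qquad\tilde F,\ \tilde F_x=O_2(1),\qquad\tilde F_{xx}=O_2(\eta^{-1}).
\]

Solve $\cP\tilde\zeta=\tilde F$ with zero initial and boundary data. The standard parabolic estimate \cite[Chapter IV, \S9]{LSU} bounds $\tilde\zeta,\tilde\zeta_x,\tilde\zeta_Y,\tilde\zeta_{YY}$ in $L^2$ by the $L^2$ norm of the right side. It also holds with the weight $\jY^n$, since conjugation by this weight only adds bounded lower-order coefficients. As $\tilde\zeta=0$ for $x<\eta$, we may apply it in turn to $\tilde\zeta$, $\tilde\zeta_x$ and $\tilde\zeta_{xx}$. For $\zeta=\zeta^\sharp+\tilde\zeta$ we obtain $\cP\zeta-f=O_2(\eta)$ and
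\[
\partial_x^j\partial_Y^i\zeta=O_2(1)\quad(j\le1,\ i\le2),\qquad\zeta_{xx}=O_2(1),\qquad\zeta_{xxx}=O_2(\eta^{-1}).
\]
The lemma follows with $\psi=\hu\int_0^Y\zeta\hu^{-2}$, that is,
\[
d=u_e\int_0^\infty\frac\zeta{\hu^2},\qquad\psi_1=u_0\int_0^\infty\frac\zeta{\hu^2}-\hu\int_Y^\infty\frac\zeta{\hu^2}.\qedhere
\]
\end{proof}

Put $u_1=\psi_{1Y}$. One-dimensional Sobolev inequalities, together with the embedding $H^1_xL^2_Y\cap L^2_xH^2_Y\subset C_xH^1_Y$ for $u_{1x}$, give
\begin{equation}\label{psisup}
|\psi_{1x}|+|u_1|+|u_{1x}|+|u_{1Y}|\le C_n\jY^{-n},\qquad|\psi_{1xx}|+|d''|\le C\eta^{-1/2}.
\end{equation}
We cut off the non-decaying part of $\psi$ at the Euler scale, and define
\[
u_p^1=u_1+\eta\,(d(x)-d(0))\,\chi'(r-1),\qquad v_p^1=-\frac{\psi_{1x}+d'\chi(r-1)}r .
\]
Then $\bU_a$ is divergence-free, the profiles decay at infinity, and \eqref{bcprof} holds exactly.

\subsection{Estimates on the Profile Errors}\label{sec:err}

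Write $\Phi=rV$. Split the approximate solution into an outer and an inner part:
\begin{align*}
U_O&=E+\eta u_e^1+\eta^2(d-d(0))\chi'(r-1),& U_I&=u_0+\eta u_1,\\
\Phi_O&=\eta\phi-\eta^2d'\chi(r-1),&\Phi_I&=-\eta\psi_{0x}-\eta^2\psi_{1x},\\
P_O&=P_e^0+\eta P_e^1,&P_I&=\eta P_p^1+\eta^2P_p^2 .
\end{align*}
The pressure $P_p^2$ is chosen below.

\paragraph{The outer error.} In $\cN(\bU_O,P_O)$ the terms of order one cancel, and the terms of order $\eta$ are those in \eqref{euler}. Estimating the others by \eqref{eulerbd}, we get
\[
|\cN(\bU_O,P_O)|\le C\eta^2r^{-1}\big(1+|d''|+\eta^2|d'''|\big).
\]
Since $\delta<1$, we have $r^{\mu-1}\in L^2(dy)$. Thus $\|r^\mu\cN(\bU_O,P_O)\|\le C\eta^2$.

\paragraph{The inner error.} By Taylor's formula at $r=1$, \eqref{eulerbd} and \eqref{psisup}, the following relations hold with pointwise errors at most $C\eta^{3/2}\jY^2$:
\begin{gather*}
U_O\approx u_e+\eta\ell,\qquad U_{Ox}=-\Phi_{Or}\approx\eta g',\qquad\eta U_{Or}\approx\eta E_1,\\
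(\Phi_O+\Phi_I)/\eta\approx\hv-\eta(Yg'+\psi_x),\qquad\Phi_{Ox}\approx\eta h' .
\end{gather*}
We also have $r=1+\eta Y$, $\nu\partial_y^2=r\partial_Y^2+\eta\partial_Y$, and
\[
\cC(\bU,\bU)=\big(UU_x+\Phi U_r+\Phi U/r,\ \ U\Phi_x/r+\Phi(\Phi/r)_r-U^2\big).
\]
Let $[\,\cdot\,]$ denote the value of an expression on the full approximate solution minus its value on the outer part. Every term of such a difference has an inner factor controlled by Lemma~\ref{P0} or \eqref{psibd}. In a product of two inner factors, at least one is bounded, by Lemma~\ref{P0} or \eqref{psisup}. Modulo $O_2(\eta^{3/2})$, the angular terms are therefore
\begin{align*}
[UU_x]&\equiv\hu u_{0x}+\eta\big(\hu u_{1x}+(\ell+u_1)u_{0x}+g'u_0\big),\\
[\Phi U_r]&\equiv\hv u_{0Y}+\eta\big(\hv u_{1Y}-(Yg'+\psi_x)u_{0Y}-E_1\psi_{0x}\big),\\
[\Phi U/r]&\equiv\eta(\hv u_0-u_e\psi_{0x}),\\
[\nu(\cD\bU)_1]&\equiv u_{0YY}+\eta(u_{1YY}+Yu_{0YY}+u_{0Y}),
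\end{align*}
and the radial terms are
\begin{align*}
[U\Phi_x/r+\Phi(\Phi/r)_r]&\equiv\eta(h'u_0-\hu\psi_{0xx}-\hv u_{0x}),\\
[U^2]&\equiv(2u_e+u_0)u_0+2\eta(\ell u_0+\hu u_1),\\
[\nu(\cD\bU)_2]&\equiv-\eta u_{0xY}.
\end{align*}
The derivative $\psi_{1xxx}$ occurs only in the last line, with the factor $\eta^4$. Now define
\[
P_p^2=-\int_Y^\infty\big(\hu\psi_{0xx}-h'u_0+\hv u_{0x}+2\ell u_0+2\hu u_1-YP^1_{pY}-u_{0xY}\big).
\]
Both $P^2_{px}$ and $P^2_{pY}$ are $O_2(1)$, so
\[
[P_x]\equiv\eta P^1_{px},\qquad[P_y]\equiv P^1_{pY}+\eta(YP^1_{pY}+P^2_{pY}).
\]
The radial terms cancel by the definitions of $P_p^1$ and $P_p^2$. By \eqref{prandtl}, the angular terms add up to $\eta(\cM\psi-f)=O_2(\eta^2)$. Hence $[\cN]=O_2(\eta^{3/2})$. Since $r^{2\mu}dy=\eta r^\delta dY$ and $r\le1+Y$, we conclude that $\|r^\mu[\cN]\|\le C\eta^2$.

\paragraph{The bounds \eqref{H}.} As $\eta\to0$, we have $U_s=\hu+o(1)$ for $Y\le\eta^{-1/2}$, and $U_s=E+o(1)$ elsewhere. This gives the lower bound on $U_s$. The bounds on its derivatives follow from (A1) and Lemma~\ref{P0}, because $\partial_y=\eta^{-1}r\partial_Y$ and $y+\eta\le\eta(1+Y)$. Next,
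\[
r|V_a|\le\eta\big(|\phi|+|\psi_{0x}|\big)+C\eta^2,
\]
and $|\phi|+|\psi_{0x}|$ is bounded independently of $L$. So, for small $\e$, the first three bounds in \eqref{H} hold with $M$ independent of $L$. Finally, \eqref{eulerbd} and \eqref{psisup} give $|\bU'|+|\bU'_x|+y|\bU'_y|\le C\eta$, which is at most $L$ for small $\e$. This proves Theorem~\ref{approx}.\qed

\section{Positivity Estimate}

In this section we assume \eqref{H}, and \emph{all constants depend only on $M$}. Put
\[
K=L^{-1/2},\qquad m(x)=1-Kx\in[\tfrac12,1].
\]
Let $\cH$ be the Hilbert space of functions $z\in H^2_{\rm loc}(\overline\Sigma)$ such that $z$ and $\nabla z$ vanish on $\Gamma$ and
\[
\|z\|_\cH^2=\|\nabla z_x\|^2+K\|\sqrt\nu\,z_{yy}\|^2<\infty .
\]
Write $J(z)=|z|+|z|/y+|\nabla z|$. Hardy's inequality in $y$, Poincar\'e's inequality in $x$, and $\sqrt\nu\le\eta\le L$ give
\begin{equation}\label{hardy}
\|J(z_x)\|\le C\|z\|_\cH,\qquad\|J(z)\|\le C\|\nabla z\|\le CL\|z\|_\cH,\qquad\|\sqrt\nu\,\nabla^2z\|\le CL^{1/4}\|z\|_\cH .
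\end{equation}
For $z,k\in\cH$, define
\[
\bw[z]=r^{-\mu}\big((U_sz)_y+(1-\mu)U_sz,\ -(U_sz)_x\big),\qquad
\bp[k]=r^{\mu-1}\big(mk_y+\mu mk,\ -(mk)_x\big).
\]
These fields are divergence-free, with stream functions $r^{1-\mu}U_sz$ and $r^\mu mk$, and they vanish on $\Gamma$. Set
\begin{gather*}
\beta(z,k)=\cB(\bw[z],\bp[k]),\qquad\nabla^\perp z=(z_y,-z_x),\\
Tz=S\nabla^\perp z=(\sqrt2z_{xy},-\sqrt2z_{xy},z_{yy}-z_{xx}).
\end{gather*}

\begin{lemma}\label{expand}
Let $z,k\in\cH$, $\bw=\bw[z]$ and $\rho=r^\mu S\bw-U_sTz$. Then
\begin{gather}
\|r^\mu\bw_x\|+\|r^\mu\sqrt\nu\,\bw_y\|+\|r^\mu\cL\bw\|\le C\|z\|_\cH,\qquad\|r^{1-\mu}\bp[k]\|\le C\|\nabla k\|,\label{size}\\
\|\sqrt\nu\,\rho\|\le C\|\nabla z\|,\qquad\|\sqrt\nu\,\rho_x\|\le C\|z\|_\cH,\qquad\rho|_{x=0}=0,\label{comm}\\
\beta(z,k)=\iint mU_s^2\,\nabla z_x\cdot\nabla k+\iint\nu m\,(U_sTz+\rho)\cdot Tk+O\big(L^{1/4}\|z\|_\cH\|\nabla k\|\big).\label{form}
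\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H},
\begin{equation}\label{pw}
r^\mu|\bw|\le CJ(z),\qquad r^\mu(|\bw_x|+|b|/y)\le C\big(J(z)+J(z_x)\big).
\end{equation}
The entries of $r^\mu\nabla\bw-U_s\nabla\nabla^\perp z$, and hence those of $\rho$, are linear combinations of products $\partial^iU_s\,\partial^jz$, with multi-indices $|j|\le1$ and $|i|+|j|\le2$. Since $\eta(y+\eta)^{-1}\le1$ and $\eta(y+\eta)^{-2}\le1/y$, each product is at most $C\eta^{-1}J(z)$. Its $x$-derivative is at most $C\eta^{-1}(J(z)+J(z_x))$. With \eqref{hardy}, this proves \eqref{comm} and
\begin{equation}\label{viscsmall}
\|r^\mu\sqrt\nu\,(|\bw|+|\nabla\bw|)\|\le CL^{1/4}\|z\|_\cH .
\end{equation}

The part of $\cL\bw$ that comes from $(U_s,0)$ is
\[
\big(U_sa_x+U_{sy}b+U_{sx}a+U_sb,\ \ U_sb_x-2U_sa\big).
\]
The large term $U_sU_{sy}z_x$ cancels in the first component:
\[
U_s(U_sz)_{xy}-U_{sy}(U_sz)_x=U_s^2z_{xy}+U_sU_{sx}z_y+(U_sU_{sxy}-U_{sx}U_{sy})z .
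\]
So this part equals $r^{-\mu}\big(U_s^2\nabla^\perp z_x+O(J(z))\big)$. The part that comes from $\bU'$ is at most
\[
CL\big(|\bw|+|\bw_x|+|b|/y\big)+M\sqrt\nu\,|\bw_y| .
\]
By \eqref{hardy}, \eqref{pw} and \eqref{viscsmall},
\begin{equation}\label{conv}
\|r^\mu\cL\bw-U_s^2\nabla^\perp z_x\|\le CL^{1/4}\|z\|_\cH .
\end{equation}

For the test field we have
\[
r^{1-\mu}\bp[k]=m\nabla^\perp k+O(K|k|),\qquad r^{1-\mu}S\bp[k]=mTk+O(KJ(k)).
\]
Both $K\|k\|$ and $K\|\sqrt\nu J(k)\|$ are at most $CL^{1/2}\|\nabla k\|$. All the bounds in \eqref{size} now follow. To obtain \eqref{form}, insert the last display in \eqref{weak}. Use \eqref{conv} for the convective errors, and \eqref{viscsmall} for the viscous errors.
\end{proof}

\begin{theorem}\label{pos}
There are $L_1,c>0$, depending only on $M$, such that for $L\le L_1$,
\[
\beta(z,z_x)\ge c\|z\|_\cH^2\qquad\text{whenever } z\in\cH\text{ and }z_x\in\cH .
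\]
\end{theorem}

\begin{proof}
Take $k=z_x$ in \eqref{form}. The first integral is at least $\frac1{2M^2}\|\nabla z_x\|^2$. Both $\nabla z$ and $\nabla z_x$ vanish at $x=0$, so $Tz$ vanishes there too. As $\nu$ does not depend on $x$, the second integral equals
\[
\int_{x=L}\nu m\Big(\frac{U_s}2|Tz|^2+\rho\cdot Tz\Big)dy-\iint\nu\,(m\rho)_x\cdot Tz-\frac12\iint\nu\,(mU_s)_x|Tz|^2 .
\]
After completing the square, the boundary term is at least
\[
-C\int_{x=L}\nu|\rho|^2\,dy\ge-CL\|\sqrt\nu\,\rho_x\|^2\ge-CL\|z\|_\cH^2 .
\]
The middle term is $O(L^{1/4}\|z\|_\cH^2)$, by \eqref{comm}, \eqref{hardy} and $KL\le1$. For the last term, note that
\[
-(mU_s)_x\ge\frac KM-M\ge\frac K{2M}\quad\text{for small }L,\qquad|Tz|^2\ge\tfrac12z_{yy}^2-z_{xx}^2,\qquad K\nu\le L .
\]
So it is at least $\frac K{8M}\|\sqrt\nu z_{yy}\|^2-L\|z\|_\cH^2$. Altogether,
\[
\beta(z,z_x)\ge\Big(\frac1{8M^2}-CL^{1/4}\Big)\|z\|_\cH^2 .\qedhere
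\]
\end{proof}

\section{Linearized Existence and Uniqueness}

\begin{lemma}\label{exist}
Under the hypotheses of Theorem~\ref{linear}, there is a unique $Q\in\cH$ such that
\begin{equation}\label{weakQ}
\beta(Q,k)=\iint r\,\bF\cdot\bp[k]\qquad\text{for all }k\in\cH .
\end{equation}
It satisfies $\|Q\|_\cH\le C\|r^\mu\bF\|$.
\end{lemma}

\begin{proof}
By \eqref{form}, the form $\beta$ is bounded on $\cH\times\cH$. Define $A:\cH\to\cH$ by $\beta(\cdot,k)=(\cdot,Ak)_\cH$. For $k\in\cH$, the primitive $z=\int_0^xk$ also lies in $\cH$. Theorem~\ref{pos} gives $c\|z\|_\cH^2\le(z,Ak)_\cH$, and hence
\[
c\|\nabla k\|\le c\|z\|_\cH\le\|Ak\|_\cH .
\]
By \eqref{size}, the map $Ak\mapsto\iint r\bF\cdot\bp[k]$ is then a well-defined linear functional on the range of $A$, of norm at most $C\|r^\mu\bF\|$. Extend it to $\cH$ and let $Q$ be its Riesz representative. This proves existence and the bound.

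For uniqueness, suppose that $\beta(Q,\cdot)=0$. For $\tau>0$ let
\[
z(x,y)=\frac1\tau\int_0^xe^{-(x-x')/\tau}Q(x',y)\,dx',\qquad\text{so that}\qquad Q=z+\tau z_x .
\]
Since $Q$ and $\nabla Q$ vanish at $x=0$, this averaging commutes with derivatives of order at most two. Thus $z,z_x\in\cH$, and $z\to Q$ in $\cH$ as $\tau\to0$. By \eqref{form} and \eqref{comm}, after dropping the nonnegative term $\iint\nu mU_s|Tk|^2$, we have $\beta(k,k)\ge-C\|k\|_\cH\|\nabla k\|$ for all $k\in\cH$. Therefore
\[
0=\beta(Q,z_x)=\beta(z,z_x)+\tau\beta(z_x,z_x)\ge c\|z\|_\cH^2-C\|Q-z\|_\cH\|z\|_\cH .
\]
Letting $\tau\to0$ gives $Q=0$.
\end{proof}

Every test field is $\bp[k]$ for $k=-m^{-1}r^{1-\mu}\int_0^x\varphi_2\in\cH$. Hence $\bw=\bw[Q]$ solves \eqref{lin}, and \eqref{size} gives
\begin{equation}\label{energy}
\|r^\mu\bw_x\|+\|r^\mu\sqrt\nu\,\bw_y\|+\|r^\mu\cL\bw\|\le C\|r^\mu\bF\| .
\end{equation}
Conversely, every $\bw\in X$ equals $\bw[Q]$ for $Q=-U_s^{-1}r^\mu\int_0^xb\in\cH$. Functions of bounded support are dense in $\cH$, as one sees by multiplying by $\chi(y/n)$. So a solution in $X$ satisfies \eqref{weakQ}, and is unique. To prove Theorem~\ref{linear}, it remains to bound the $L^s$ part of the norm.

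\section{Higher Integrability}

Let $\Sigma_0=(0,L)\times(0,3)$. A subscript $D$ on a Sobolev space $W^{j,t}(\Sigma_0)$ indicates that all derivatives of order less than $j$ vanish on the three sides other than $\{x=L\}$. We use the following special case of a theorem of Ott, Kim and Brown on the mixed problem in planar Lipschitz domains. Here $\operatorname{div}$ is the Cartesian divergence in $(x,y)$, and $s'=s/(s-1)$.

\begin{lemma}[{\cite[Section 3]{OKB}}]\label{stokes}
There is $s\in(2,\infty)$ with the following property. For every bounded functional $\Lambda$ on $W^{1,s'}_D(\Sigma_0)^2$, there are $\mathbf u\in W^{1,s}_D(\Sigma_0)^2$ and $\varpi\in L^s(\Sigma_0)$ such that $\operatorname{div}\mathbf u=0$, $\|\mathbf u\|_{W^{1,s}}\le C\|\Lambda\|$, and
\[
\iint_{\Sigma_0}\big(S\mathbf u\cdot S\mathbf v-\varpi\operatorname{div}\mathbf v\big)=\Lambda(\mathbf v)\qquad\text{for all }\mathbf v\in W^{1,s'}_D(\Sigma_0)^2 .
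\]
\end{lemma}

For a stream function $\xi\in W^{2,2}_D(\Sigma_0)$, this implies
\begin{equation}\label{meyers}
\|\xi\|_{W^{2,s}}\le C\sup\Big\{\iint_{\Sigma_0}T\xi\cdot Tk:\ k\in W^{2,2}_D,\ \|k\|_{W^{2,s'}}\le1\Big\}.
\end{equation}
Indeed, the divergence-free fields in $W_D^{1,2}$ are exactly the fields $\nabla^\perp k$ with $k\in W^{2,2}_D$. If the supremum is finite, extend $\nabla^\perp k\mapsto\iint T\xi\cdot Tk$ to a functional $\Lambda$ by the Hahn--Banach theorem, and take $\mathbf u$ from the lemma. Testing with $\mathbf u-\nabla^\perp\xi$ gives $S(\mathbf u-\nabla^\perp\xi)=0$. The difference is thus a rigid motion that vanishes on three sides, so it is zero.

\begin{proof}[End of the proof of Theorem~\ref{linear}]
Write $\bw=(\xi_y+\xi,-\xi_x)$ with $\xi=-\int_0^xb$. Let $\Sigma_n=(0,L)\times(n,n+3)$. For $n\ge1$, let $\chi_n(y)$ be translates of one cutoff, supported in $(n,n+3)$ and equal to $1$ on $[n+1,n+2]$. Let $\chi_0$ be supported in $[0,3)$ and equal to $1$ on $[0,2]$.

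For $k\in W^{2,2}_D(\Sigma_n)$, use the test field $\bp=\big((\chi_nk)_y+\chi_nk,\,-\chi_nk_x\big)$ in \eqref{weak}, and divide by $\e$. This gives
\[
\iint T(\chi_n\xi)\cdot Tk=\iint\nu^{-1}(\bF-\cL\bw)\cdot\bp+\sum_{i,j}\iint_{\Sigma_n}c_{ij}\,\partial^i\xi\,\partial^jk,
\]
where $|i|,|j|\le2$, $|i|+|j|\le3$, and the $c_{ij}$ are bounded uniformly in $n$ and $\e$. In two dimensions $W^{1,s'}\subset L^2$ and $H^1\subset L^s$. Also $\|\xi\|_{H^2(\Sigma_n)}\le C\|\nabla\bw\|_{L^2(\Sigma_n)}$. Hence \eqref{meyers}, translated to $\Sigma_n$, yields
\[
\|\chi_n\xi\|_{W^{2,s}}\le C\|\nu^{-1}(\bF-\cL\bw)\|_{L^2(\Sigma_n)}+C\|\nabla\bw\|_{L^2(\Sigma_n)} .
\]
On $\Sigma_n$ the weight $\nu r^\mu$ is comparable to $\e e^{(\mu-1)n}$. Multiply by this number and sum over $n$, using $\ell^2\subset\ell^s$. By \eqref{energy},
\[
\|r^\mu\nu\nabla\bw\|_s\le C\|r^\mu(\bF-\cL\bw)\|+C\|r^\mu\nu\nabla\bw\|\le C\|r^\mu\bF\| .\qedhere
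\]
\end{proof}

\section{Nonlinear Existence and Uniqueness}

\begin{proof}[Proof of Theorem~\ref{nonlinear}]
For $\bw\in X$, let $\mathcal T\bw\in X$ be the solution of \eqref{lin} with right side \eqref{force}. Theorem~\ref{linear} and \eqref{bil} give
\begin{align*}
\|\mathcal T\bw\|_X&\le C\|r^\mu\cN(\bU_a,P_a)\|+C\e^{-5/8}\|\bw\|_X^2,\\
\|\mathcal T\bw-\mathcal T\tilde\bw\|_X&\le C\e^{-5/8}\big(\|\bw\|_X+\|\tilde\bw\|_X\big)\|\bw-\tilde\bw\|_X .
\end{align*}
On the ball $\|\bw\|_X\le\e^{3/4}$, the first right side is at most $C\e^{7/8}$, and the Lipschitz constant is at most $C\e^{1/8}$. For small $\e$, the map $\mathcal T$ is thus a contraction of this ball. At its fixed point, the quadratic term in the first inequality is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
Take $L_0$ and $M$ from Theorem~\ref{approx}, and let $\theta_*=\min\{\frac14,L_0,L_1(M)\}$. Fix $\theta_0=L\le\theta_*$, and take $q_0$ from Lemma~\ref{embed}. For small $\e$, Theorems~\ref{approx} and~\ref{nonlinear} give a solution $(\bU_a+\bw,P_a+\Pi)$ of \eqref{NS} that satisfies \eqref{bcprof} and \eqref{bcrem}, with $\|\bw\|_X\le C\e$. By \eqref{XZ}, we have $\|u^\e,v^\e\|_Z\le C_0$. The corollary follows from \eqref{sup}, because $u_e^1$, $u_p^1$ and $v_p^1$ are bounded uniformly in $\e$.
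\end{proof}

\end{document}
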